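\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Weak capacity without the Loewner condition]{Weak capacity and modulus comparability without the Loewner condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wn}[1]{\lVert#1\rVert_{p,\infty}}
\newcommand{\cB}{\overline{B}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ARCdim}{ARCdim}
\DeclareMathOperator{\wcap}{wcap}
\DeclareMathOperator{\gcap}{gcap}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\amod}{mod}

\begin{document}

\begin{abstract}
Let $Z$ be a compact, connected, doubling metric space and let $p>1$. Lindquist showed that weak $p$-capacity, defined on a hyperbolic filling of $Z$, is comparable to modulus if $Z$ is Ahlfors $p$-regular and $p$-Loewner. We prove comparability with combinatorial modulus under the combinatorial Loewner property alone, together with a converse. We also compute weak $p$-capacity up to constants with no Loewner hypothesis of any kind: for pairs of continua if $Z$ is Ahlfors $Q$-regular and $p\ge Q$, and for pairs of open sets as well if $p$ exceeds the Ahlfors regular conformal dimension. As an application, Lindquist's uniform critical exponent always equals this dimension.
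\end{abstract}

\maketitle

\section{Introduction}

Conformal modulus is a basic quasisymmetric invariant of Ahlfors regular spaces, but it sees only rectifiable curves and only one exponent. In \cite{L1} Lindquist introduced a substitute, weak capacity, which has neither restriction, and he showed that the two are comparable on Loewner spaces. In this paper we determine what weak capacity measures when the Loewner condition is weakened or dropped.

Throughout, $(Z,d)$ is a compact, connected, doubling metric space, scaled so that $\diam Z=1/2$, and $p>1$. Fix $s>1$ and maximal $s^{-n}$-separated sets $P_n\subseteq Z$, $n\ge0$. Each point of $P_n$ is the center $z_v$ of a vertex $v$ of level $\ell(v)=n$. We put
\[
r_v=s^{-n},\qquad B_v=B(z_v,2r_v),
\]
and write $V_n$ for the set of vertices of level $n$. The hyperbolic filling is the graph on $V=\bigsqcup_n V_n$ in which distinct $v,w$ are adjacent if $|\ell(v)-\ell(w)|\le1$ and the closures of $B_v$ and $B_w$ meet. We speak of \emph{paths} in this graph and of \emph{curves} in $Z$. A sequence of vertices $v_i$ converges nontangentially to $a\in Z$ if $r_{v_i}\to0$ and $d(z_{v_i},a)/r_{v_i}$ is bounded. For $\tau\colon V\to[0,\infty]$, the $\tau$-length of a path $(v_i)$ is $\sum_i\tau(v_i)$, and
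\[
\wn{\tau}^p=\sup_{\lambda>0}\lambda^p\,\#\{v:\tau(v)>\lambda\}.
\]

A \emph{condenser} is a pair $(A,B)$ consisting either of nonempty open sets at positive distance or of disjoint continua. Continua always have more than one point. We write $\Delta(A,B)=\dist(A,B)/\min\{\diam A,\diam B\}$.

\begin{defn}[\cite{L1,L2}]
A function $\tau$ is \emph{admissible} for a condenser $(A,B)$ if every two-sided infinite path with one nontangential limit in $A$ and the other in $B$ has $\tau$-length at least $1$. The \emph{weak $p$-capacity} $\wcap_p(A,B)$ is the infimum of $\wn{\tau}^p$ over admissible $\tau$. We call $Z$ \emph{$p$-controlled} if, for some $t_0\ge1$, $\wcap_p$ is bounded on the open condensers with $\Delta(A,B)\ge t_0$.
\end{defn}

In \cite{L1} the functions $\tau$ live on edges. This changes $\wcap_p$ only by a bounded factor, because the graph has bounded valence; see \cite[Lemma 3.1]{L2}.

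For Ahlfors $Q$-regular $Z$ with $Q>1$, Lindquist proved that the $Q$-modulus $\amod_Q(A,B)$ is at most $C\wcap_Q(A,B)$, and that the two are comparable if $Z$ is $Q$-Loewner \cite[Theorems 1.2 and 1.3]{L1}. Like the underlying work of Bonk and Saksman \cite{BoS}, the second result depends on the self-improvement of Poincar\'e inequalities \cite{KZ}. Weak-type descriptions of Sobolev spaces have since been obtained in greater generality; see \cite{HyK} for Poincar\'e spaces and \cite{BPY} for difference quotients on fractals. The closest work on weak capacity itself is \cite{L2}, which we discuss below.

Our first result replaces both Ahlfors regularity and the Loewner condition by the combinatorial $p$-Loewner property ($p$-CLP) of Bourdon and Kleiner \cite{BK}. Here $\Mod_p(A,B)$ is the limit of combinatorial moduli defined in Section \ref{prelim}. It plays the role of $\amod_p(A,B)$ in spaces that need not be $p$-regular; compare \cite[Appendix B]{Ha}.

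\begin{thm}\label{CLPthm}
The space $Z$ has the $p$-CLP if and only if it is $p$-controlled and there are $c,C>0$ such that for all condensers
\[
c\Mod_p(A,B)\le\wcap_p(A,B)\le C\Mod_p(A,B).
\]
\end{thm}

An Ahlfors $p$-regular space is always $p$-controlled, so for such a space comparability by itself is equivalent to the $p$-CLP. Compact $p$-regular $p$-Loewner spaces have the $p$-CLP, and so do the standard Sierpi\'nski carpet and Menger curve for suitable $p$ \cite{BK}. There are CLP spaces that are not quasisymmetric to any regular Loewner space \cite{AE}, and according to the recent preprint \cite{CJQ} the carpet is one of them. The comparability theorem of \cite{L1} does not reach these spaces even after a change of metric.

Next we drop every Loewner-type hypothesis. Weak capacity can then still be computed, by testing $\tau$ on geodesics only. For distinct $a,b\in Z$ let
\[
[a,b]=\{v\in V: B_v\cap\{a,b\}\neq\emptyset,\ r_v\le s\,d(a,b)\}.
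\]

\begin{defn}
A function $\tau$ is \emph{geodesically admissible} for $(A,B)$ if $\sum_{v\in[a,b]}\tau(v)\ge1$ for all $a\in A$ and $b\in B$. The \emph{geodesic capacities} $\gcap_{p,\infty}(A,B)$ and $\gcap_p(A,B)$ are the infima of $\wn{\tau}^p$ and of $\norm{\tau}_p^p$, respectively, over such $\tau$.
\end{defn}

These are two-sided versions of capacities on trees \cite{ARSW}. Let $N(A,B)$ be the number of vertices $v$ such that $r_v\le\min\{\diam A,\diam B\}$ and $B_v$ meets both $A$ and $B$.

\begin{thm}\label{formula}
Let $Z$ be Ahlfors $Q$-regular and $p\ge Q$. More generally, let $Z$ be $p$-controlled. Then there are $c,C>0$ such that for all condensers
\begin{equation}\label{sandwich}
c\gcap_{p,\infty}(A,B)\le\wcap_p(A,B)\le C\gcap_p(A,B).
\end{equation}
If $A$ and $B$ are disjoint continua, then all three quantities are comparable to
\[
\Phi_p(A,B)=N(A,B)+\bigl(\log(2+\Delta(A,B))\bigr)^{1-p}.
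\]
\end{thm}

For open sets the two ends of \eqref{sandwich} need not be comparable (Remark \ref{gap}). Neither bound can be improved, since each is an equivalence on a large class of spaces. We write $\ARCdim Z$ for the infimum of the $Q$ such that $Z$ is quasisymmetric to an Ahlfors $Q$-regular space.

\begin{thm}\label{ends}
The following hold for all condensers, with uniform constants.
\begin{enumerate}
\item[(i)] If $p>\ARCdim Z$, then $\wcap_p(A,B)$ is comparable to $\gcap_{p,\infty}(A,B)$.
\item[(ii)] If $Z$ has the $p$-CLP, then $\wcap_p(A,B)$ is comparable to $\gcap_p(A,B)$.
\end{enumerate}
\end{thm}

Together with Theorem \ref{CLPthm}, part (ii) is an analogue for combinatorial modulus of the description of capacity given by Wolff's inequality \cite{HW,ARSW}.

Our last result identifies the range of exponents in Theorem \ref{formula}. The critical exponent $Q_w'$ of \cite{L2} is the infimum of the $p>1$ for which $Z$ is $p$-controlled. It is shown there that $Q_w'\le\ARCdim Z$, with equality if the conformal dimension is attained. We remove that hypothesis. This answers the question in \cite[Section 5]{L1} of whether some critical exponent for weak capacity equals $\ARCdim$.

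\begin{thm}\label{range}
The bounds \eqref{sandwich} hold if and only if $Z$ is $p$-controlled. This is the case for every $p>\ARCdim Z$ and for no $p<\ARCdim Z$. In particular, $Q_w'=\ARCdim Z$.
\end{thm}

At $p=\ARCdim Z$ both behaviors occur (Remark \ref{endpoint}). For open sets in a controlled space without the CLP, we obtain at this one exponent only the two bounds \eqref{sandwich}. For a regular space with the $Q$-CLP, such as the carpet, the weak capacity of open condensers is now determined for every $p>1$: it is infinite for $p<Q$ by \cite[Theorem 1.5]{L2}, and it is given by Theorem \ref{ends} for $p\ge Q$.

The paper is arranged as follows. Section \ref{prelim} collects preliminaries, and Section \ref{fill} contains three lemmas on hyperbolic fillings. The last of these, a counting lemma, takes the place of \cite{KZ}. In Section \ref{geod} we prove Theorems \ref{formula} and \ref{ends}(i). In Section \ref{cdim} we prove Theorem \ref{range}. In Section \ref{comb} we prove Theorems \ref{CLPthm} and \ref{ends}(ii).

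\section{Preliminaries}\label{prelim}

The constants in $\lesssim$ and $\simeq$, and in the word ``bounded'', may depend on the exponents, on $s$, on the doubling constant, and on the data in the hypotheses in force. They do not depend on condensers, vertices or levels.

The $k$-th largest value of $\tau$ is at most $\wn{\tau}k^{-1/p}$. Hence, for a finite set $F\ne\emptyset$ and $q>p$,
\begin{equation}\label{weak}
\begin{gathered}
\sum_F\tau\lesssim\wn{\tau}(\#F)^{1-1/p},\qquad
\sum_F\tau^p\le\wn{\tau}^p(1+\log\#F),\\
\norm{\tau}_q\lesssim\wn{\tau}.
\end{gathered}
\end{equation}
Directly from the definition,
\begin{equation}\label{sup}
\wn{\sup\nolimits_j\tau_j}^p\le\sum_j\wn{\tau_j}^p .
\end{equation}
The next lemma is Schur's test followed by real interpolation, a combination used in the same way in \cite{BoS}.

\begin{lemma}\label{schur}
Let $K_j$ be nonnegative matrices with row sums at most $a_j$ and column sums at most $b_j$. If $\sum_ja_j^{1-1/q}b_j^{1/q}\lesssim1$ for all $q$ near $p$, then $\wn{\sum_jK_j\tau}\lesssim\wn{\tau}$.
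\end{lemma}

Let $H$ be a continuum, $x\in H$, and $0<t\le\frac12\diam H$. By the boundary bumping theorem there is a continuum
\[
H(x,t)\subseteq H\cap\cB(x,t)\quad\text{with}\quad x\in H(x,t),\quad \diam H(x,t)\ge t.
\]
In particular $\diam B_v\ge r_v/4$. We will also use the following consequence.
\begin{enumerate}
\item[(S)] Any two continua $E,F$ of diameter at least $\delta$ have subcontinua of diameter at least $\delta/8$ whose distance is at least $\delta/4$.
\end{enumerate}
Indeed, take $E(x,\delta/8)$ and $F(y,\delta/8)$ with $d(x,y)\ge\delta/2$.

We now recall combinatorial modulus. For $\rho\colon V_n\to[0,\infty)$ and a curve $\gamma$, let $L_\rho(\gamma)$ be the sum of $\rho(v)$ over the $v\in V_n$ with $B_v\cap\gamma\ne\emptyset$. We call $\rho$ admissible for a curve family $\Gamma$ if $L_\rho\ge1$ on $\Gamma$, and we set
\[
\Mod_p(\Gamma,n)=\inf_{\rho\text{ admissible}}\sum_{V_n}\rho^p,\qquad
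m(\Gamma)=\limsup_{n\to\infty}\Mod_p(\Gamma,n).
\]
Both are monotone and finitely subadditive in $\Gamma$. Let $\Gamma(A,B)$ be the family of curves that meet $A$ and $B$, and let $\Gamma(x,r,R)=\Gamma(\cB(x,r),Z\setminus B(x,R))$. For a condenser we put
\[
\Mod_p(A,B)=\sup\{m(\Gamma(A',B')):A'\subseteq A,\ B'\subseteq B\text{ compact}\}.
\]
For continua this is just $m(\Gamma(A,B))$. For open sets the exhaustion is needed because a fixed level cannot distinguish a set from its closure.

Following \cite{BK}, $Z$ has the \emph{$p$-CLP} if there are nonincreasing functions $\phi,\psi\colon(0,\infty)\to(0,\infty)$, with $\psi(t)\to0$ as $t\to\infty$, such that:
\begin{enumerate}
\item[(C1)] $\Mod_p(\Gamma(E,F),n)\ge\phi(\Delta(E,F))$ for disjoint continua $E,F$ of diameter at least $s^{-n}$;
\item[(C2)] $\Mod_p(\Gamma(x,r,tr),n)\le\psi(t)$ for $x\in Z$, $t\ge2$ and $r\ge s^{-n}$.
\end{enumerate}

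\section{Hyperbolic fillings}\label{fill}

We take the sets $P_n$ nested. This is harmless, as a change of filling changes $\wcap_p$ by a bounded factor \cite{L1}. For $x\in Z$ choose $v_n(x)\in V_n$ whose center is at distance less than $s^{-n}$ from $x$. Then $\cB(x,s^{-n})\subseteq B_{v_n(x)}$. The doubling property gives the following fact, which we often use without comment.
\begin{enumerate}
\item[(D)] There are boundedly many vertices $w$ with $r_w\simeq r$ and $d(z_w,x)\lesssim r$. Any two of them are joined by a path of bounded length whose levels do not exceed the larger of their two levels.
\end{enumerate}
For the second statement, move from each $w$ toward level $0$ through the vertices $v_k(z_w)$ until the two balls meet.

Given $a\ne b$, let $k$ satisfy $d(a,b)<s^{-k}\le s\,d(a,b)$, and put $o=v_k(a)$. Then $a,b\in B_o$, and
\[
\pi_{ab}=(\dots,v_{k+2}(a),v_{k+1}(a),o,v_{k+1}(b),v_{k+2}(b),\dots)
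\]
is a path in $[a,b]$ with nontangential limits $a$ and $b$. We call $o$ its \emph{top}. This path visits each vertex at most twice, so
\begin{equation}\label{trivial}
\gcap_{p,\infty}(A,B)\le2^p\wcap_p(A,B).
\end{equation}

The first lemma finds short rays from many vertices at once. It is a simultaneous form of the averaging over rays in \cite[Section 4]{L1}.

\begin{lemma}\label{tails}
Let $S\subseteq V$. For $v\in S$ let $H_v$ be a continuum that meets $B_v$ and satisfies $r_v/4\le\diam H_v\le r_v/2$. Given $\tau\geq 0$, there are points $a_v\in H_v$ such that the function
\[
\tau^*(v)=\sum\{\tau(w):a_v\in B_w,\ r_w\le5s\,r_v\},\qquad v\in S,
\]
extended by zero, satisfies $\wn{\tau^*}\lesssim\wn{\tau}$.
\end{lemma}

\begin{proof}
If $x$ is an endpoint of a diameter of $H_v$, then $d(x,\cdot)$ maps $H_v$ onto $[0,\diam H_v]$. Push normalized Lebesgue measure forward by a Borel right inverse of this map. This gives a probability measure $\nu_v$ on $H_v$ with $\nu_v(B_w)\le16r_w/r_v$. By averaging we can choose $a_v$ so that
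\[
\tau^*(v)\le\sum_{r_w\le5s\,r_v}\nu_v(B_w)\tau(w).
\]
Split the matrix $\nu_v(B_w)$ according to $j=\ell(w)-\ell(v)\ge-\log_s(5s)$. By (D), the $j$-th piece has row sums $\lesssim1$ and column sums $\lesssim s^{-j}$. Now apply Lemma \ref{schur}.
\end{proof}

If $v\in S$ has level $n$, then $v_n(a_v)$ is equal or adjacent to $v$. Thus a path ending at $v$ can be continued nontangentially to $a_v$, through the vertices $v_k(a_v)$ with $k\ge n$, at an additional cost of at most $\tau^*(v)$. This gives a discrete form of \cite[Theorem 1.2]{L1}.

\begin{lemma}\label{lower}
For every condenser $(A,B)$ and all compact $A'\subseteq A$, $B'\subseteq B$,
\[
\liminf_{n\to\infty}\Mod_p(\Gamma(A',B'),n)\lesssim\wcap_p(A,B).
\]
\end{lemma}

\begin{proof}
Let $\tau$ be admissible. If $\ell(v)$ is large and $x\in B_v\cap A'$, then $A$ contains a continuum $H_v$ as in Lemma \ref{tails}: take $A(x,r_v/4)$ if $A$ is a continuum and $Z(x,r_v/4)$ if $A$ is open. Let $\tau_A^*$ be the resulting function, define $\tau_B^*$ likewise, and put $\rho=\tau+\tau_A^*+\tau_B^*$.

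Let $n$ be large and $\gamma\in\Gamma(A',B')$. The balls of level $n$ that meet $\gamma$ contain a simple path from a ball meeting $A'$ to a ball meeting $B'$. Continuing this path at both ends, we see that $\rho|_{V_n}$ is admissible for $\Gamma(A',B')$. The number of vertices of level at most $n$ grows at most exponentially. So \eqref{weak} gives $\sum_{k=1}^n\sum_{V_k}\rho^p\lesssim n\wn{\tau}^p$, and the claim follows.
\end{proof}

The last lemma counts the balls in which a measure is not concentrated near a single point. Its final step is a form of the linear bound for well-separated pairs in a finite set; compare \cite{CK}.

\begin{lemma}\label{count}
Let $\nu$ be a finite Borel measure on $Z$, let $K\ge2$, and define
\begin{equation}\label{beta}
\beta(v)^p=\inf_{y\in Z}\nu\bigl(B(z_v,Kr_v)\setminus B(y,r_v/K)\bigr).
\end{equation}
Then $\wn{\beta}^p\le C(K)\nu(Z)$.
\end{lemma}

\begin{proof}
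Let $\lambda>0$, and let $F$ be a finite set of vertices on which $\beta>\lambda$. Fix $j$ with $s^{-j}\le1/(20K)$ and put $\epsilon_v=s^{-j}r_v$. The ball $B(z_v,Kr_v)$ meets at most $C_0=C_0(K)$ balls of level $\ell(v)+j$. Call $B_w$ heavy if $\nu(B_w)\ge\lambda^p/C_0$.

For $v\in F$, some heavy ball $B_{w_1}$ of level $\ell(v)+j$ meets $B(z_v,Kr_v)$. Taking $y=z_{w_1}$ in \eqref{beta}, we find a second such ball $B_{w_2}$ with
\[
d(z_{w_1},z_{w_2})\ge r_v/K-2\epsilon_v\ge18\epsilon_v .
\]
Go through all the balls so obtained in order of increasing radius, and keep a ball if it is disjoint from those already kept. The set $S$ of centers of the kept balls satisfies $\#S\le C_0\nu(Z)/\lambda^p$. For each $v\in F$, both $z_{w_1}$ and $z_{w_2}$ lie within $4\epsilon_v$ of $S$.

Enumerate $S$ as $x_1,x_2,\dots$ so that each $x_k$ is as far as possible from $\{x_1,\dots,x_{k-1}\}$. Call this distance $\delta_k$, with $\delta_1=\infty$. Every point of $S$ lies within $\epsilon_v$ of $\{x_k:\delta_k>\epsilon_v\}$. The latter set therefore contains a point within $5\epsilon_v$ of $z_{w_1}$ and a point within $5\epsilon_v$ of $z_{w_2}$. These two points are distinct and lie in $B(z_v,2Kr_v)$. If $x_k$ is the later one, then
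\[
s^{-j}r_v<\delta_k\le4Kr_v,\qquad d(x_k,z_v)\le2Kr_v .
\]
By (D), each $k$ arises in this way from boundedly many $v$. Hence $\#F\le C(K)\#S$.
\end{proof}

\section{Geodesic capacity}\label{geod}

We begin by computing the geodesic capacities of continua.

\begin{prop}\label{Phi}
For all condensers $\gcap_p(A,B)\lesssim\Phi_p(A,B)$. For disjoint continua $\Phi_p(A,B)\lesssim\gcap_{p,\infty}(A,B)$.
\end{prop}

\begin{proof}
We may assume $D=\diam A\le\diam B$. Write $\Delta=\Delta(A,B)$, let $W$ be the set of vertices counted by $N(A,B)$, and fix $n$ with $D/s<s^{-n}\le D$.

Suppose $\Delta\ge s^2$ and fix $a_0\in A$. There are $L\simeq\log(2+\Delta)$ levels $k$ with $D\le s^{-k}\le\dist(A,B)$. The corresponding vertices $v_k(a_0)$ belong to $[a,b]$ for all $a\in A$, $b\in B$. Giving them weight $1/L$ shows that $\gcap_p(A,B)\le L^{1-p}$.

Suppose $\Delta<s^2$. Let $F$ consist of the boundedly many vertices in $V_n$ whose balls meet $A$, and let $a\in A$, $b\in B$. If $s\,d(a,b)\le D$, then the top of $\pi_{ab}$ lies in $W$. Otherwise $v_n(a)\in F\cap[a,b]$. Hence $\gcap_p(A,B)\le\#W+\#F\lesssim\Phi_p(A,B)$.

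Now let $A,B$ be continua and let $\tau$ be geodesically admissible. Apply Lemma \ref{tails} twice with $S=W$, using subcontinua of $A$ and then of $B$. We obtain points $a_v\in A$, $b_v\in B$ and functions $\tau_A^*,\tau_B^*$. Since $d(a_v,b_v)\le5r_v$,
\[
1\le\sum_{w\in[a_v,b_v]}\tau(w)\le\tau_A^*(v)+\tau_B^*(v)\qquad(v\in W).
\]
Thus $\#W\lesssim\wn{\tau}^p$.

Finally, let $a_0\in A$ and $b_0\in B$ realize $\dist(A,B)$. Lemma \ref{tails}, applied to $v_n(a_0)$ and to $v_n(b_0)$, gives $a\in A$ and $b\in B$ such that $d(a,b)\lesssim\dist(A,B)+D$ and the vertices of $[a,b]$ of level at least $n$ have total weight $\lesssim\wn{\tau}$. The number of other vertices in $[a,b]$ is $\lesssim\log(2+\Delta)$. By \eqref{weak}, $1\lesssim\wn{\tau}(\log(2+\Delta))^{1-1/p}$, as required.
\end{proof}

To pass from geodesics to arbitrary paths we attach a local weight to each vertex. Let
\[
T_v=\{w\in V:d(z_v,z_w)+r_w\le7r_v\}.
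\]
A \emph{crossing} of $T_v$ is a finite path $w_0,\dots,w_k$ in $T_v$ such that
\[
d(z_{w_0},z_{w_k})+r_{w_0}+r_{w_k}\ge r_v/(2s^2).
\]
A \emph{system of $p$-barriers} is a family of functions $g_v\colon V\to[0,\infty)$, $v\in V$, such that $g_v$ vanishes off $T_v$, every crossing of $T_v$ has $g_v$-length at least $1$, and $\wn{g_v}\lesssim1$.

\begin{lemma}\label{spread}
If $(g_v)$ is a system of $p$-barriers and $\tau$ is geodesically admissible, then a bounded multiple of $G=\sup_v\tau(v)g_v$ is admissible. Consequently $\wcap_p\lesssim\gcap_p$.
\end{lemma}

\begin{proof}
Let $\pi$ be a path from $a\in A$ to $b\in B$, and put $h(w)=d(a,z_w)+r_w$. Along $\pi$, the function $h$ tends to $0$ at the initial end and to $d(a,b)$ at the other. At each step it changes by a factor of at most $5s$.

Let $v\in[a,b]$ with $a\in B_v$, and put $R=r_v/s^2<d(a,b)$. Let $\pi_v$ be the subpath that ends at the first vertex with $h>R$ and begins at the last earlier vertex with $h\le R/2$. On $\pi_v$ we have $R/(10s)\le h\le5sR$, so $\pi_v$ lies in $T_v$. Since $h$ increases by more than $R/2$ between its ends, $\pi_v$ is a crossing of $T_v$. Its $G$-length is therefore at least $\tau(v)$.

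Because $h\simeq r_v$ on $\pi_v$, each position in $\pi$ belongs to boundedly many $\pi_v$. So the sum of $\tau(v)$ over the $v\in[a,b]$ with $a\in B_v$ is at most a constant times the $G$-length of $\pi$. The same holds with $b$ in place of $a$, which proves the first claim. The second follows since $\wn{G}^p\lesssim\sum_v\tau(v)^p$ by \eqref{sup}.
\end{proof}

We have two ways of producing barriers.

\begin{lemma}\label{ctrl}
A $p$-controlled space has a system of $p$-barriers.
\end{lemma}

\begin{proof}
Fix $v$, and put $R=r_v/(16s^2)$ and $\epsilon=R/(4t_0)$. Cover $\cB(z_v,7r_v)$ by boundedly many balls $B(x_i,\epsilon)$. Let $A_i=B(x_i,2\epsilon)$ and $A_i'=Z\setminus\cB(x_i,2R)$. Whenever $A_i'\ne\emptyset$ we have $\Delta(A_i,A_i')\ge t_0$. By \eqref{sup}, a single $\tau$ with $\wn{\tau}\lesssim1$ is admissible for all these condensers. Apply Lemma \ref{tails} with $S=V$ and $H_w=Z(z_w,r_w/4)$, and set
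\[
g_v=\bigl(\tau+\tau^*+\chi_{\{w:\,r_w>\epsilon\}}\bigr)\chi_{T_v}.
\]
Then $\wn{g_v}\lesssim1$. Let $w_0,\dots,w_k$ be a crossing of $T_v$. We may assume $r_{w_0},r_{w_k}\le\epsilon$, and then $d(z_{w_0},z_{w_k})\ge7R$. If $z_{w_0}\in B(x_i,\epsilon)$, then $H_{w_0}\subseteq A_i$ and $H_{w_k}\subseteq A_i'$. Continuing the crossing to $a_{w_0}$ and $a_{w_k}$ shows that its $g_v$-length is at least $1$.
\end{proof}

\begin{lemma}\label{reg}
Suppose $d$ is quasisymmetric to an Ahlfors $Q$-regular metric $d'$ on $Z$. If $p\ge Q$, then there is a system of $p$-barriers $(g_v)$. If $p>Q$, it also satisfies $\wn{\sum_v\tau(v)g_v}\lesssim\wn{\tau}$ for all $\tau$.
\end{lemma}

\begin{proof}
Let $\delta_v$ be the $d'$-diameter of $B_v$. By \cite[Proposition 10.8]{He}, two nested sets have comparable $d$-diameters if and only if they have comparable $d'$-diameters, quantitatively. In particular $\cB(z_v,14r_v)$ has $d'$-diameter $\simeq\delta_v$. The union of the closures of the balls along a crossing $(w_i)$ of $T_v$ lies in this ball and has $d$-diameter $\gtrsim r_v$. Hence $\sum_i\delta_{w_i}\gtrsim\delta_v$. So for a suitable $C$, the bounded function
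\[
g_v(w)=C\,\frac{\delta_w}{\delta_v}\,\chi_{T_v}(w)
\]
gives every crossing length at least $1$.

We claim that for $x\in Z$ and $t>0$ there are boundedly many $w$ with $\delta_w\simeq t$ and $d'(x,z_w)\lesssim t$. If $w,w'$ are two such vertices, then the $d'$-diameter of $B_w\cup B_{w'}$ is comparable to that of each ball. The same is then true for $d$. Thus $r_w\simeq r_{w'}\gtrsim d(z_w,z_{w'})$, and the claim follows from (D).

Consider the pairs $(w,v)$ with $2^{-j-1}<g_v(w)\le2^{-j}$; here $j$ is bounded below. By the claim, each $w$ occurs in boundedly many of them. A $d'$-ball of radius $\simeq\delta_v$ is covered by $\lesssim2^{jQ}$ balls of radius $2^{-j}\delta_v$, so each $v$ occurs in $\lesssim2^{jQ}$ of them. This gives $\wn{g_v}\lesssim1$ for $p\ge Q$. It also shows that the $j$-th piece of the matrix $g_v(w)$, with rows indexed by $w$, has row sums $\lesssim2^{-j}$ and column sums $\lesssim2^{j(Q-1)}$. Since $\sum_j2^{-j(1-Q/q)}<\infty$ for $q>Q$, Lemma \ref{schur} gives the last statement.
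\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Barriers exist by Lemma \ref{reg} or Lemma \ref{ctrl}. So \eqref{sandwich} follows from \eqref{trivial} and Lemma \ref{spread}. The statement about continua then follows from Proposition \ref{Phi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ends}(i)]
Choose $d'$ as in Lemma \ref{reg} with $Q<p$. If $\tau$ is geodesically admissible, then a bounded multiple of $\sum_v\tau(v)g_v$ is admissible by Lemma \ref{spread}. Its weak norm is $\lesssim\wn{\tau}$. The reverse inequality is \eqref{trivial}.
\end{proof}

\begin{remark}\label{gap}
Theorem \ref{ends}(i) fails at $p=\ARCdim Z$, even for a Euclidean square and $p=2$. For each of $J$ distinct large integers $j$, place in the square $2^j$ round annuli whose radii have ratio $\exp(2^j)$, so that all the closed outer disks are disjoint. Let $A$ be the union of the open inner disks and $B$ the complement of the closed outer disks. Then $\wcap_2(A,B)\gtrsim\amod_2(A,B)=2\pi J$ by \cite[Theorem 1.2]{L1}. On the other hand, as in Proposition \ref{Phi}, each annulus of type $j$ needs only a weight $\simeq2^{-j}$ on $\simeq2^j$ vertices. The maximum of these weights exceeds $\lambda$ on $\lesssim\lambda^{-2}$ vertices. So $\gcap_{2,\infty}(A,B)\lesssim1$.
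\end{remark}

\section{Ahlfors regular conformal dimension}\label{cdim}

Let $v\in V_n$ and $k\ge1$. Consider the paths in $V_{n+k}$ that run from a vertex centered in $B(z_v,r_v)$ to a vertex centered outside $B_v$. Let $M_q(v,k)$ be the minimum of $\sum\rho^q$ over the $\rho\colon V_{n+k}\to[0,\infty)$ that give all these paths length at least $1$. Put $M_q(k)=\sup_vM_q(v,k)$, which is finite by (D). We use the following theorem of Carrasco Piaggio \cite{CP}, in the form stated in \cite[Section 1]{Mu} with the parameters $a=s$ and $\lambda=L=2$.

\begin{thm}[Carrasco Piaggio]\label{CPthm}
If $\liminf_{k\to\infty}M_q(k)=0$, then $\ARCdim Z\le q$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{range}]
If $\Delta(A,B)\ge4$, then $N(A,B)=0$. So \eqref{sandwich} and Proposition \ref{Phi} imply that $Z$ is $p$-controlled. The converse is Theorem \ref{formula}. For $p>\ARCdim Z$, the bounds \eqref{sandwich} follow from Theorem \ref{ends}(i).

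Now suppose $Z$ is $p$-controlled, and let $q>p$. By Theorem \ref{CPthm} it remains to show that $M_q(k)\to0$. Let $(g_v)$ be a system of $p$-barriers. By \eqref{weak}, $\norm{g_v}_q\lesssim1$. Fix $j_0$ with $s^{-j_0}\le1/10$, let $J$ be a large integer, and let $k\ge2j_0+J$. For each $v\in V_n$ there is $j\in[j_0,j_0+J)$ such that
\[
\sum_{w\in V_{n+j}}g_v(w)^q\lesssim1/J .
\]
For $w\in V_{n+j}$ let $\rho_w$ be extremal for $M_q(w,k-j)$. Adjacent vertices of $V_{n+k}$ have centers at distance at most $4s^{-n-k}<r_w$. So $\rho_w$ is supported on vertices centered in $B(z_w,3r_w)$. These supports have bounded overlap, and therefore
\[
\rho=\sum_{w\in V_{n+j}}g_v(w)\rho_w\qquad\text{satisfies}\qquad\sum\rho^q\lesssim M_q(k-j)/J .
\]

Let $\pi$ be a path as in the definition of $M_q(v,k)$, stopped when its centers first leave $B_v$. Replace each vertex $c$ of $\pi$ by $v_{n+j}(z_c)$. Consecutive vertices become equal or adjacent, and after erasing loops we have a simple crossing $\pi'$ of $T_v$. For each $w\in\pi'$, the path $\pi$ has a center in $B(z_w,r_w)$. It also has a center outside $B_w$, since its ends are at distance at least $r_v\geq 10r_w$. So $\pi$ has $\rho_w$-length at least $1$. The $\rho$-length of $\pi$ is thus at least $\sum_{w\in\pi'}g_v(w)\ge1$.

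The constants above do not depend on $J$. For large $J$ we conclude that
\[
M_q(k)\le\tfrac12\max_{j_0\le j<j_0+J}M_q(k-j)\qquad(k\ge2j_0+J),
\]
and hence $M_q(k)\to0$.
\end{proof}

\begin{remark}\label{endpoint}
A Euclidean square is $2$-controlled, but a space of conformal dimension $2$ need not be. Give $[0,1]^2$ the metric $\frac12\max\{|x-x'|,\omega(|y-y'|)\}$, where $\omega(t)=t\log(e/t)$. Since $\omega(\lambda t)\le\omega(\lambda)\omega(t)$ for $\lambda\le1$, the Assouad dimension is $2$. So is the topological dimension, and hence $\ARCdim=2$ by \cite[Proposition 2.2.6]{MT}. On level $n$ there are $\gtrsim ns^n$ horizontal segments that meet disjoint sets of $\lesssim s^n$ balls each. So the curves joining the vertical sides have $\Mod_2(\cdot,n)\gtrsim n$. By Lemma \ref{lower} these sides have infinite weak $2$-capacity, and by Theorem \ref{formula} the space is not $2$-controlled.
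\end{remark}

\section{Combinatorial modulus}\label{comb}

Here we prove Theorems \ref{CLPthm} and \ref{ends}(ii). To treat both directions of Theorem \ref{CLPthm} together we use an asymptotic form of the CLP. We say that $Z$ satisfies (M) if there are $\phi,\psi$ as in Section \ref{prelim} such that
\begin{equation}\tag{M}
m(\Gamma(E,F))\ge\phi(\Delta(E,F)),\qquad m(\Gamma(x,r,tr))\le\psi(t)
\end{equation}
for all disjoint continua $E,F$ and all $x\in Z$, $r>0$, $t\ge2$. The $p$-CLP clearly implies (M). The next three lemmas prove the converse. They adapt the submultiplicativity and chaining arguments of \cite{BK}; see also \cite{MS}.

\begin{lemma}\label{refine}
Assume \textup{(M)} and let $0<\delta\le1$. If all curves in $\Gamma$ have diameter at least $\delta s^{-n}$, then $m(\Gamma)\le C(\delta)\Mod_p(\Gamma,n)$.
\end{lemma}

\begin{proof}
For $v\in V_n$ let $\Gamma_v$ consist of the curves in $\cB(z_v,3r_v)$ of diameter at least $\delta r_v/2$. This family is covered by boundedly many families $\Gamma(x,\delta r_v/10,\delta r_v/5)$. So for all large $k$ there are $\rho_v\colon V_k\to[0,\infty)$, admissible for $\Gamma_v$ and supported on the balls that meet $\cB(z_v,3r_v)$, with $\sum\rho_v^p\le C(\delta)$. A curve in $\Gamma$ that meets $B_v$ has a subcurve in $\Gamma_v$. Hence, if $\rho$ is admissible for $\Gamma$ on level $n$, then $\sum_v\rho(v)\rho_v$ is admissible on level $k$. The supports of the $\rho_v$ have bounded overlap, and the estimate follows.
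\end{proof}

We call a continuum \emph{$v$-large} if it lies in $B_v$ and has diameter at least $r_v/16$.

\begin{lemma}\label{local}
Assume \textup{(M)}. There are $K\ge2$ and $\kappa,C_1>0$ with the following property. Let $\rho\colon V_n\to[0,\infty)$, and define $\beta$ by \eqref{beta}, where $\nu$ places mass $\rho(c)^p$ at $z_c$ for each $c\in V_n$. Let $v,w$ be equal or adjacent vertices with $r_w\ge2Ks^{-n}$, and let $E$ be $v$-large. Let $\Gamma$ be either
\begin{enumerate}
\item[(a)] $\Gamma(E,F)$, where $F$ is $w$-large, or
\item[(b)] the family of curves that meet $E$ and have a $w$-large subcurve.
\end{enumerate}
Then
\[
\Mod_p\bigl(\{\gamma\in\Gamma:\gamma\subseteq B(z_w,Kr_w),\ L_\rho(\gamma)\le C_1\beta(w)\},n\bigr)\ge\kappa .
\]
\end{lemma}

\begin{proof}
Put $r=r_w$ and $\delta=1/(128s)$. We first find continua $E',F'\subseteq B(z_w,6sr)$, with diameters and distance at least $\delta r$, such that $\Gamma(E',F')\subseteq\Gamma$. In case (a) we use (S). In case (b) we choose $x\in E$ and $x'\in Z(z_w,r/4)$ with $d(x,x')\ge r/8$, and we take $E'=E(x,\delta r)$ and $F'=Z(x',\delta r)$. Then $\dist(E',F')\ge r/16$, so a curve meeting both has a $w$-large subcurve that starts on $F'$.

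Let $y$ attain the infimum defining $\beta(w)$; it exists because $\nu$ takes finitely many values. Let $\Gamma'$ consist of the curves of $\Gamma(E',F')$ that lie in $B(z_w,Kr/2)\setminus B(y,2r/K)$. Every other curve of $\Gamma(E',F')$ belongs to
\[
\Gamma(z_w,6sr,Kr/2)\cup\Gamma(y,2r/K,\delta r/3).
\]
As $\Delta(E',F')$ is bounded, (M) gives $m(\Gamma')\gtrsim1$ once $K$ is fixed large enough. By Lemma \ref{refine}, $\Mod_p(\Gamma',n)\ge2\kappa$ for a constant $\kappa>0$.

A ball of level $n$ that meets a curve of $\Gamma'$ is centered in $B(z_w,Kr)\setminus B(y,r/K)$. So the sum of $\rho^p$ over these balls is at most $\beta(w)^p$. With $C_1=\kappa^{-1/p}$, the curves in $\Gamma'$ with $L_\rho>C_1\beta(w)$ therefore have modulus at most $\kappa$; there are none if $\beta(w)=0$. The remaining curves have modulus at least $\kappa$.
\end{proof}

\begin{lemma}\label{MtoCLP}
Assume \textup{(M)}. Then any two points $a,b$ lie on a curve of diameter $\lesssim d(a,b)$, and $Z$ has the $p$-CLP.
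\end{lemma}

\begin{proof}
Lemma \ref{local}(b) provides a $w$-large curve $\gamma_w$ for every $w$. For adjacent $v,w$, part (a) then provides a curve $\gamma_{vw}\subseteq B(z_w,Kr_w)$ that meets $\gamma_v$ and $\gamma_w$. Following these curves along $\pi_{ab}$ proves the first claim. Given $\rho$ on $V_n$, we can moreover choose $\gamma_w$ and $\gamma_{vw}$ with $L_\rho\le C_1\beta(w)$, provided $r_w\ge2Ks^{-n}$.

We verify (C2) on level $k$, first for $t\ge20$. Let $r\ge s^{-k}$, let $n$ be large, and let $\rho$ be admissible on level $n$ for $\Gamma'=\Gamma(x,5r,(t-4)r)$. If $\gamma\in\Gamma(x,r,tr)$, then the balls of level $k$ that meet $\gamma$ contain a simple path from a ball inside $\cB(x,5r)$ to a ball outside $B(x,(t-4)r)$. The union of the curves $\gamma_w$ and $\gamma_{vw}$ along this path contains a member of $\Gamma'$. So $2C_1\beta|_{V_k}$ is admissible for $\Gamma(x,r,tr)$. By bounded overlap $\sum_{V_k}\beta^p\lesssim\sum\rho^p$, and hence
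\[
\Mod_p(\Gamma(x,r,tr),k)\lesssim m(\Gamma')\le\psi((t-4)/5).
\]
For $2\le t<20$ we need only a constant bound. If $s^{-k}\le r/100$, it follows by covering $\cB(x,r)$ with boundedly many balls of radius $r/100$. Otherwise only boundedly many balls of level $k$ meet $\cB(x,r)$.

For (C1), let $D=\min\{\diam E,\diam F\}\ge s^{-n}$, and let $x\in E$, $y\in F$ realize $\dist(E,F)$. Apply (S) to $E(x,D/2)$ and $F(y,D/2)$. We get subcontinua $E',F'$ with $\dist(E',F')\ge D/8$ and $\Delta(E',F')\le16\Delta(E,F)+16$. By Lemma \ref{refine},
\[
\Mod_p(\Gamma(E,F),n)\gtrsim m(\Gamma(E',F'))\ge\phi(16\Delta(E,F)+16).\qedhere
\]
\end{proof}

The next proposition is the main step. It turns an admissible function on a single level into weights on the coarser levels. For the $\ell^p$ bound we divide the range of a potential among the edges so that no energy is used twice, in the spirit of Maz'ya's truncation method.

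\begin{prop}\label{key}
Assume \textup{(M)}. Let $A',B'$ be disjoint nonempty compact sets, let $M=\Mod_p(\Gamma(A',B'),n)$, and let $U=\{v:r_v\ge2Ks^{-n}\}$. There are functions $f\colon U\to[0,1]$ and $\beta,\sigma\colon U\to[0,\infty)$ with $\wn{\beta}^p+\norm{\sigma}_p^p\lesssim M$ such that:
\begin{enumerate}
\item[(i)] $|f(v)-f(w)|\le C_1\max\{\beta(v),\beta(w)\}$ for adjacent $v,w\in U$;
\item[(ii)] $f(v)=0$ if $A'$ contains a $v$-large continuum, and $f(v)\ge1-C_1\beta(v)$ if $B'$ does;
\item[(iii)] if $\pi\subseteq U$ is a subpath of some $\pi_{ab}$ and contains its top, then
\[
\max_\pi f-\min_\pi f\le\frac12+\sum_{v\in\pi}\sigma(v),
\]
where each vertex is counted once.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\rho$ be extremal for $M$. Set $u=0$ on $A'$, and elsewhere
\[
u(x)=\min\bigl\{1,\inf\{L_\rho(\gamma):\gamma\in\Gamma(A',\{x\})\}\bigr\}.
\]
Then $u$ takes finitely many values, $u=1$ on $B'$, and $|u(x)-u(y)|\le L_\rho(\gamma)$ whenever $x,y\in\gamma$. For $c\in V_n$ let $I_c=[\min_{B_c}u,\max_{B_c}u]$, and let $\omega(c)=|I_c|$ be its length. By Lemma \ref{MtoCLP}, $\omega(c)$ is at most the sum of $\rho$ over the vertices centered within $Cs^{-n}$ of $z_c$. So $\sum\omega^p\lesssim M$. For a curve $\gamma$, the set
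\[
I(\gamma)=\bigcup\{I_c:c\in V_n,\ B_c\cap\gamma\ne\emptyset\}
\]
is an interval, since $\gamma$ is connected and the balls are open. It contains $u(\gamma)$ and has length at most $L_\omega(\gamma)$.

We use Lemma \ref{local} with $\omega$ in place of $\rho$, and let $\beta$ be the function defined there. Lemma \ref{count} gives $\wn{\beta}^p\lesssim M$. Define
\[
f(v)=\min\{\max\nolimits_Eu: E\text{ is $v$-large}\},
\]
and let $E_v$ attain the minimum. For every $v$-large continuum $H$,
\begin{equation}\label{F}
\min\nolimits_Hu-C_1\beta(v)\le f(v)\le\max\nolimits_Hu .
\end{equation}
The second inequality is the definition. The first holds because, by Lemma \ref{local}(a), some curve with $L_\omega\le C_1\beta(v)$ meets both $E_v$ and $H$. This proves (ii).

Let $e$ be an edge in $U$, with endpoints labelled so that $f(v)\le f(w)$. Put $w_e=w$, $r_e=r_w$ and $I_e=[f(v),f(w)]$. Let $\Gamma_e$ be the family of modulus at least $\kappa$ given by Lemma \ref{local}(b) with $E=E_v$. Each $\gamma\in\Gamma_e$ meets $E_v$ and has a $w$-large subcurve, so
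\begin{equation}\label{cover}
I_e\subseteq I(\gamma),\qquad|I(\gamma)|\le C_1\beta(w_e).
\end{equation}
This proves (i).

We now construct $\sigma$. Let $D$ be a large integer, to be fixed in terms of $K$ and the constants in (D), and put $\epsilon=1/(4C_1(D+2))$. Call an edge $e$ \emph{small} if $\beta(w_e)\le\epsilon$. Let $\mathcal C_e$ be the set of $c\in V_n$ such that $B_c$ meets a curve in $\Gamma_e$. List the small edges so that $r_e$ is nonincreasing, and define recursively
\[
J_e=I_e\setminus\bigcup\{J_{e'}:e'\text{ precedes }e,\ \mathcal C_{e'}\cap\mathcal C_e\ne\emptyset\}.
\]
By \eqref{cover}, the function $c\mapsto|J_e\cap I_c|$ on $\mathcal C_e$ gives every curve in $\Gamma_e$ length at least $|J_e|$. For fixed $c$, the sets $J_e$ with $c\in\mathcal C_e$ are pairwise disjoint. Therefore
\begin{equation}\label{Jsum}
\kappa\sum_e|J_e|^p\le\sum_e\sum_{c\in\mathcal C_e}|J_e\cap I_c|^p\le\sum_c|I_c|^p\lesssim M.
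\end{equation}
In what follows, distances between vertices are graph distances in $U$. Put $\sigma(v)=1$ if $\beta>\epsilon$ at some vertex within distance $D$ of $v$. Otherwise let $\sigma(v)$ be the sum of $|J_e|$ over the edges with $w_e$ within distance $D$ of $v$. The weak bound for $\beta$, \eqref{Jsum} and bounded valence give $\norm{\sigma}_p^p\lesssim M$.

Let $\pi$ be as in (iii), with top $o$. We may assume that $\beta\le\epsilon$ within distance $D$ of $\pi$, since otherwise the right side of (iii) exceeds $1$. In particular all edges of $\pi$ are small. Let $\min_\pi f<\theta<\max_\pi f$. Then $\theta\in I_e$ for some edge $e$ of $\pi$. By construction $\theta\in J_{e'}$ for a small edge $e'$, possibly $e$ itself, with $r_{e'}\ge r_e$ and $\mathcal C_{e'}\cap\mathcal C_e\ne\emptyset$. So some curve $\gamma\in\Gamma_{e'}$ contains a point $x$ with
\[
d(x,z_{w_e})\le2Kr_e,\qquad d(x,z_{w_{e'}})\le Kr_{e'} .
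\]

Suppose first that $r_{e'}<2r_o$. Between $o$ and $w_e$ the path $\pi$ visits every intermediate level, and the balls along this part have a common point, $a$ or $b$. One of these vertices has radius comparable to $r_{e'}$, and its center is within $\lesssim r_{e'}$ of $z_{w_{e'}}$. By (D), $w_{e'}$ is within distance $D$ of $\pi$ if $D$ is large. The values $\theta$ of this kind therefore lie in a set of measure at most $\sum_{v\in\pi}\sigma(v)$.

Suppose next that $r_{e'}\ge2r_o$. Then $\diam\gamma\ge r_o/8$, so $\gamma$ contains a $w$-large continuum for $w=v_{\ell(o)}(x)$. Since $d(x,z_o)\lesssim r_o$, the vertex $w$ is within distance $D$ of $o$ if $D$ is large. The interval $I(\gamma)$ contains $\theta$ and has length at most $C_1\epsilon$. So \eqref{F} gives $|f(w)-\theta|\le2C_1\epsilon$, while (i) gives $|f(w)-f(o)|\le DC_1\epsilon$. Thus $|\theta-f(o)|\le1/4$. The values of this kind lie in an interval of length $1/2$, and (iii) follows.
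\end{proof}

\begin{proof}[Proof of Theorems \ref{CLPthm} and \ref{ends}(ii)]
Suppose $Z$ has the $p$-CLP, and let $(A,B)$ be a condenser. For compact $A'\subseteq A$ and $B'\subseteq B$, Lemma \ref{refine} with $\delta=1$ and Lemma \ref{lower} give
\[
m(\Gamma(A',B'))\lesssim\liminf_{n\to\infty}\Mod_p(\Gamma(A',B'),n)\lesssim\wcap_p(A,B).
\]
Thus $\Mod_p(A,B)\lesssim\wcap_p(A,B)$.

We next show that
\begin{equation}\label{both}
\wcap_p(A,B)+\gcap_p(A,B)\lesssim\Mod_p(A,B).
\end{equation}
We may assume the right side is finite. Let $A_j=A$ if $A$ is a continuum and $A_j=\{x:\dist(x,Z\setminus A)\ge1/j\}$ if $A$ is open, and define $B_j$ likewise. Choose $n_j\ge j$ with
\[
\Mod_p(\Gamma(A_j,B_j),n_j)\le\Mod_p(A,B)+1/j .
\]
The functions given by Proposition \ref{key} for these data are uniformly bounded. Along a subsequence they converge pointwise to functions $f,\beta,\sigma$ on $V$. The limits satisfy (i)--(iii), with $A,B$ in place of $A',B'$ and for all finite $\pi$, and
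\[
\wn{\beta}^p+\norm{\sigma}_p^p\lesssim\Mod_p(A,B).
\]
In particular $\beta(v)\to0$ as $\ell(v)\to\infty$. By (ii), $f(v_k(a))\to0$ for $a\in A$ and $f(v_k(b))\to1$ for $b\in B$. So (iii) shows that $2\sigma$ is geodesically admissible.

If a path converges nontangentially to $a$, then by (D) its vertices $v$ stay within a fixed distance, depending on the path, of $v_{\ell(v)}(a)$. By (i), $f$ tends to $0$ along it. In the same way $f$ tends to $1$ along every path converging nontangentially to a point of $B$. Summing (i) along a path shows that $2C_1\beta$ is admissible. This proves \eqref{both}.

If $\Delta(A,B)\ge2$, then $\Mod_p(A,B)\le\psi(2)$ by (C2). So \eqref{both} shows that $Z$ is $p$-controlled, and Theorem \ref{formula} applies. Altogether
\[
\wcap_p(A,B)\lesssim\gcap_p(A,B)\lesssim\Mod_p(A,B)\lesssim\wcap_p(A,B).
\]
This proves Theorem \ref{ends}(ii) and one direction of Theorem \ref{CLPthm}.

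Conversely, suppose $Z$ is $p$-controlled and $\wcap_p\simeq\Mod_p$. For disjoint continua, Theorem \ref{formula} gives
\[
m(\Gamma(E,F))=\Mod_p(E,F)\gtrsim\bigl(\log(2+\Delta(E,F))\bigr)^{1-p}.
\]
Now let $t\ge2$ and suppose $\Gamma(x,r,tr)$ is nonempty. The open sets $A=B(x,4r/3)$ and $B=Z\setminus\cB(x,5tr/6)$ satisfy $\Delta(A,B)\ge t/16$. So $N(A,B)$ is bounded, by (D), and it vanishes for $t\ge64$. By \eqref{sandwich} and Proposition \ref{Phi},
\[
m(\Gamma(x,r,tr))\le\Mod_p(A,B)\lesssim\Phi_p(A,B)\lesssim(\log t)^{1-p}.
\]
Hence (M) holds, and $Z$ has the $p$-CLP by Lemma \ref{MtoCLP}.
\end{proof}

\end{document}
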